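\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=0.8in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\abs}[1]{\left| #1\right|}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\inner}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{Semiparametric Bernstein--von Mises theorems from a quarter turn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Using Stein's method, Rosa recently bounded the distance between the marginal posterior law of a functional and its Gaussian limit in terms of the prior-weighted divergence of a vector field. We give a shorter, self-contained proof of this semiparametric Bernstein--von Mises theorem. We pair the functional with an independent Gaussian variable and integrate the test function along a quarter turn of the plane. Two integrations by parts then express the error exactly as a sum of three terms, which are bounded using only the boundedness of the test function and the length of a circular arc. The argument needs no Stein equation, no estimate of its solution and no renormalised posterior. It gives both parts of the theorem under the same hypotheses, in total variation, and with constants no larger than the original ones.
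\end{abstract}

\tableofcontents

\section{Introduction}\label{section:intro}

A Bernstein--von Mises (BvM) theorem says that a posterior distribution is close to a Gaussian law centred at an efficient estimator, so that credible sets can serve as confidence sets. This holds in regular parametric models \cite{vdV98} but can fail in infinite dimension \cite{Fre99}. Semiparametric versions ask only for the approximate normality of a functional of the parameter. They are usually proved through the posterior Laplace transform, following \cite{RR12,CR15}, which gives weak convergence but does not directly give a rate.

Rosa \cite[Theorem 1]{Ros26} obtained a non-asymptotic result. Given a functional $\Phi$, a vector field $V$ on the model and a cutoff $\chi_n$, that theorem bounds the bounded-Lipschitz distance to the Gaussian limit by four local error terms. Its second part gives the same bound for a functional corrected by the prior-weighted divergence of $V$. The proof there, which is the only one we know of, first compares the posterior with its renormalised restriction to the cutoff. It then solves Stein's differential equation \cite{Ste72} and applies Stokes' theorem to the solution. Finally it quotes from \cite{Ros11} uniform bounds on that solution and on its derivative, whose usual proofs rest on estimates of the Gaussian Mills ratio. Stein's equation is combined with integration by parts in a similar way for Laplace eigenfunctions in \cite{Mec09} and for Gibbs measures in \cite{GN23}.

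In this note we keep the integration by parts and dispense with the other steps. For a test function $h$, our only auxiliary object is
\[
F(z,y) = \int_0^{\pi/2} h(z\cos t + y \sin t)\,dt .
\]
If $\abs{h}\le 1$, then $F$ is bounded by $\pi/2$ and its derivative in the polar angle is bounded by $2$. These two observations replace the analysis of Stein's equation. The whole proof is the formal argument of Section \ref{section:bvm} together with the substitution that follows it, and it quotes nothing deeper than the divergence theorem.

The quarter turn is the device of Maurey and Pisier for Gaussian concentration and Poincar\'e inequalities \cite{Pis86}; see also \cite{BV24}. In normal approximation it is known as the interpolation, or smart path, method, and it is closely tied to the semigroup form of Stein's method \cite{Bar90,Got91}. Interpolation usually requires more regularity of the test function than Stein's equation does, see \cite[Section 4.2]{PZ10} and \cite[Theorem 3.2]{NPP11}, and in its usual form it does not give the bound of \cite{Ros26} for all $\sigma$. We avoid this loss in two ways. We weight the posterior by $\inner{\nabla\Phi|V}$ before rotating, and we control the resulting extra term by the reflection $y\mapsto -y$. Weights of this kind appear in the zero-bias transformation \cite{GR97} and in \cite{Kla19}. We are not aware of an earlier use of this combination. The statistical framework, the four error terms and the divergence correction are all due to Rosa.

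The note is arranged as follows. Section \ref{section:geometry} fixes the setting and Section \ref{section:bvm} proves the theorem. Section \ref{section:applications}, which is not needed for that proof, applies the same function $F$ to vector-valued functionals.

\section{General results}\label{section:general_results}

\subsection{Geometric setting}\label{section:geometry}

We work in the setting of \cite{Ros26}. The parameter space $\Theta$ is a finite-dimensional manifold without boundary, carrying a Riemannian metric $\inner{\cdot|\cdot}$. In \cite{Ros26} this is the Fisher metric, but we use no special property of it. The prior $\Pi$, possibly improper, has a positive $\CC^1$ density $\pi$ with respect to the Riemannian volume. The log-likelihood $\ell_n$ is $\CC^1$ and $e^{\ell_n}$ is $\Pi$-integrable, so the posterior $\Pi_n$ is a probability measure with density $\pi_n \propto \pi e^{\ell_n}$. We write $\Pi_n[u]=\int u\,d\Pi_n$. The letter $\pi$ denotes the number $3.14\ldots$ only in the expressions $\pi/2$ and $2/\pi$.

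For a positive density $\rho$ and a vector field $U$, let $\Div_\rho U = \rho^{-1}\Div(\rho U)$. If $u$ and $U$ are $\CC^1$, the product rule gives
\begin{equation}\label{equation:product}
\Div_{\pi_n}(uU) = u\left(\Div_\pi U + \inner{U|\nabla \ell_n}\right) + \inner{\nabla u|U}.
\end{equation}
We use two integration by parts formulas:
\begin{equation}\label{equation:ibp}
\Pi_n\left[\inner{\nabla u|U}\right] = -\Pi_n\left[u \Div_{\pi_n} U\right], \qquad \EE[v'(G)] = \EE[G\,v(G)].
\end{equation}
The first holds when $U$ has compact support, by the divergence theorem for $\pi_n uU$. The second holds for $G\sim\NN(0,1)$ and any bounded $\CC^1$ function $v$ with bounded derivative.

For probability measures $\mu,\nu$ on $\RR$, let $d_{TV}(\mu,\nu)=\sup_A\abs{\mu(A)-\nu(A)}$. Let $d_{BL}(\mu,\nu)$ be the supremum of $\abs{\int h\,d(\mu-\nu)}$ over $1$-Lipschitz functions with $\abs{h}\le1$. Then\footnote{The supremum over all measurable $h$ with $\abs{h}\le 1$ equals $2d_{TV}(\mu,\nu)$, and each such $h$ is a limit in $L^1(\mu+\nu)$ of functions in $\CC^1_c(\RR)$ bounded by $1$.}
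\begin{equation}\label{equation:distances}
d_{BL}(\mu,\nu) \le 2d_{TV}(\mu,\nu) = \sup\left\{ \int h\,d(\mu-\nu) : h\in\CC^1_c(\RR),\ \abs{h}\le 1\right\}.
\end{equation}
All our inequalities hold for each fixed value of the data. The symbol $o_p$ refers to the sampling distribution of the data.

\subsection{Bernstein--von Mises theorems from a quarter turn}\label{section:bvm}

Let $\sigma>0$, let $\Phi:\Theta\to\RR$ be a $\CC^1$ functional, $V$ a $\CC^1$ vector field, $\hat\Psi_0$ a real-valued estimator, and $\chi_n:\Theta\to[0,1]$ a $\CC^1$ function with compact support. The last four may depend on $n$ and on the data. Put
\[
\hat\Phi = \Phi + n^{-1}\inner{V|\nabla\ell_n}, \qquad Z = \frac{\sqrt n}{\sigma}\left(\Phi-\hat\Psi_0\right), \qquad W = \frac{V}{\sigma\sqrt n}.
\]
Let $\theta\sim\Pi_n$ and $G\sim\NN(0,1)$ be independent, and let $\EE$ denote their joint expectation, the data being fixed. Functions on $\Theta$ are evaluated at $\theta$.

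\paragraph{Heuristic derivation.} This paragraph only explains the choice of $F$. Suppose that all errors vanish, so that $\inner{\nabla Z|W}=1$ and $\Div_{\pi_n}W=-Z$. The vector field $GW - Z\partial_G$ on $\Theta\times\RR$ is then divergence-free for the law of $(\theta,G)$, and its flow rotates the pair $(Z,G)$ at unit speed. A quarter turn brings $G$ into the place of $Z$, so the two have the same law. We now measure the defect in this argument, without constructing any flow.

\paragraph{Formal argument.} Write $\chi=\chi_n$ and set
\[
\tau = \inner{\nabla Z|W} = \sigma^{-2}\inner{\nabla\Phi|V}, \qquad D = \Div_{\pi_n}(\chi W), \qquad R = D+\chi Z.
\]
By (\ref{equation:product}),
\begin{equation}\label{equation:R}
R = \frac{\inner{\nabla\chi|V}}{\sigma\sqrt n} + \frac{\sqrt n}{\sigma}\,\chi\left(\hat\Phi-\hat\Psi_0+n^{-1}\Div_\pi V\right).
\end{equation}
Fix $h\in\CC^1_c(\RR)$ with $\abs{h}\le1$ and let $F(z,y)=\int_0^{\pi/2}h(z\cos t+y\sin t)\,dt$. This function is $\CC^1$ with bounded gradient, $\abs{F}\le\pi/2$, and
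\begin{equation}\label{equation:angle}
y\,\partial_zF - z\,\partial_yF = \int_0^{\pi/2}\frac{d}{dt}\,h(z\cos t+y\sin t)\,dt = h(y)-h(z).
\end{equation}
Inside expectations, $F$ and its derivatives are evaluated at $(Z,G)$ unless stated otherwise. The functions $D$, $\chi\tau$ and $\chi\tau Z$ are continuous with compact support, so Fubini's theorem applies throughout. Use the first formula of (\ref{equation:ibp}) for fixed $G$, with $u=F(Z,G)$ and $U=\chi W$, and the second for fixed $\theta$, with $v=F(Z,\cdot)$. This gives
\[
\EE[\chi\tau\,G\,\partial_zF] = -\EE[D\,GF], \qquad \EE[\chi\tau\,Z\,\partial_yF] = \EE[\chi\tau Z\,GF].
\]
Subtracting and using (\ref{equation:angle}), we get $\EE[\chi\tau(h(Z)-h(G))] = \EE[(D+\chi\tau Z)\,GF]$. Since $D+\chi\tau Z=R+\chi(\tau-1)Z$, this is the identity
\begin{equation}\label{equation:identity}
\EE[h(Z)-h(G)] = \underbrace{\EE\left[(1-\chi\tau)(h(Z)-h(G))\right]}_{I} + \underbrace{\EE[R\,GF]}_{II} + \underbrace{\EE[\chi(\tau-1)Z\,GF]}_{III}.
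\end{equation}
From $1-\chi\tau=(1-\chi)+\chi(1-\tau)$, $\abs{F}\le\pi/2$ and $\EE\abs{G}=\sqrt{2/\pi}$ we read off
\[
\abs{I} \le 2\Pi_n[1-\chi]+2\Pi_n[\chi\abs{1-\tau}], \qquad \abs{II}\le\sqrt{\pi/2}\;\Pi_n[\abs{R}].
\]
For the last term, observe that the left-hand side of (\ref{equation:angle}) is minus the derivative of $F$ in the polar angle. So $F$ changes by at most $2$ per radian along any circle centred at the origin. For $z\neq0$, the points $(z,y)$ and $(z,-y)$ are joined by an arc of such a circle, of angle $2\arctan\abs{y/z}\le2\abs{y/z}$. Hence $\abs{z}\abs{F(z,y)-F(z,-y)}\le4\abs{y}$, which is also true for $z=0$. As $(\theta,-G)$ has the same law as $(\theta,G)$,
\[
\abs{III} = \tfrac12\abs{\EE\left[\chi(\tau-1)\,G\,Z\left(F(Z,G)-F(Z,-G)\right)\right]} \le 2\,\EE\left[\chi\abs{1-\tau}G^2\right] = 2\Pi_n[\chi\abs{1-\tau}].
\]
Adding the three bounds and taking the supremum over $h$ in (\ref{equation:distances}), we have proved the following.

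\begin{lemma}\label{lemma:turn}
With $Z$, $R$ and $\tau$ as above,
\[
2d_{TV}\left(\Pi_n\circ Z^{-1},\NN(0,1)\right) \le 2\Pi_n[1-\chi_n] + \sqrt{\pi/2}\;\Pi_n[\abs{R}] + 4\Pi_n[\chi_n\abs{1-\tau}].
\]
\end{lemma}

Rosa's theorem follows by substitution. In the statement below, the inequality between the two ends of (\ref{equation:main}) and the final assertion make up \cite[Theorem 1]{Ros26}.

\begin{theorem}\label{theorem:bvm}
Let $\sigma,\Phi,V,\hat\Psi_0,\chi_n$ and $\hat\Phi$ be as above, and put $A_0=1-\Pi_n[\chi_n]$ and $A_1=\Pi_n[\abs{\inner{\nabla\chi_n|V}}]$. Define $Z_n$, $A_2$ and $A_3$ in either of the following ways.
\begin{enumerate}
\item Take $Z_n=\sqrt n\,(\Phi-\hat\Psi_0)$ and
\[
A_2=\sup_{\Supp(\chi_n)}\abs{\hat\Phi-\hat\Psi_0+n^{-1}\Div_\pi V}, \qquad A_3=\sup_{\Supp(\chi_n)}\abs{\sigma^2-\inner{\nabla\Phi|V}}.
\]
\item Assuming that $\Div_\pi V$ is $\CC^1$, take $Z_n=\sqrt n\,(\Phi-n^{-1}\Div_\pi V-\hat\Psi_0)$ and
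\[
A_2=\sup_{\Supp(\chi_n)}\abs{\hat\Phi-\hat\Psi_0}, \qquad A_3=\sup_{\Supp(\chi_n)}\abs{\sigma^2-\inner{\nabla\Phi|V}+n^{-1}\inner{\nabla\Div_\pi V|V}}.
\]
\end{enumerate}
In both cases
\begin{equation}\label{equation:main}
\begin{aligned}
d_{BL}\left(\Pi_n\circ Z_n^{-1},\NN(0,\sigma^2)\right) &\le 2d_{TV}\left(\Pi_n\circ Z_n^{-1},\NN(0,\sigma^2)\right) \\
&\le 2A_0+\frac{\sqrt{\pi/2}}{\sigma}\left(\frac{A_1}{\sqrt n}+\sqrt n\,A_2\right)+\frac{4A_3}{\sigma^2} \\
&\le 4\left(A_0+\frac{A_1}{\sigma\sqrt n\,(1-A_0)}+\frac{\sqrt n\,A_2}{\sigma}+\frac{A_3}{\sigma^2}\right),
\end{aligned}
\end{equation}
where the last line is read as $+\infty$ if $A_0=1$. If $A_0=o_p(1)$, $A_1=o_p(\sqrt n)$, $A_2=o_p(n^{-1/2})$ and $A_3=o_p(1)$, then every member of (\ref{equation:main}) is $o_p(1)$.
\end{theorem}

\begin{proof}
In the first case $Z_n=\sigma Z$, and rescaling does not change $d_{TV}$. By (\ref{equation:R}) and the definition of $\tau$,
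\[
\Pi_n[\abs{R}]\le\sigma^{-1}\left(A_1/\sqrt n+\sqrt n\,A_2\right), \qquad \Pi_n[\chi_n\abs{1-\tau}]\le\sigma^{-2}A_3 .
\]
Lemma \ref{lemma:turn} therefore gives the second inequality in (\ref{equation:main}). The first is (\ref{equation:distances}), and the third holds because $\sqrt{\pi/2}\le4$ and $1-A_0\le1$.

The second case is the first one applied to the $\CC^1$ functional $\Phi-n^{-1}\Div_\pi V$, with the same $V$. Indeed, this substitution turns $\hat\Phi$ into $\hat\Phi-n^{-1}\Div_\pi V$, and $\inner{\nabla\Phi|V}$ into $\inner{\nabla\Phi|V}-n^{-1}\inner{\nabla\Div_\pi V|V}$. The final assertion is read from the last line of (\ref{equation:main}), since $1-A_0\to1$ in probability.
\end{proof}

\begin{remark}
Lemma \ref{lemma:turn} and (\ref{equation:R}) also imply the averaged estimate \cite[Lemma 1]{Ros26}, because dividing by $\Pi_n[\chi_n]\le1$ only enlarges a bound. The constant in front of the two terms coming from $R$ is halved. The choice $V=\nabla\Phi$, when this field is $\CC^1$, gives \cite[Corollary 1]{Ros26}. The passage from $d_{BL}$ to $d_{TV}$ is not particular to our method: the proof in \cite{Ros26} also uses only the boundedness of $h$.
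\end{remark}

\begin{remark}
The two proofs are related. Averaging (\ref{equation:angle}) over $y=G$ shows that $f(z)=-\EE[G\,F(z,G)]$ solves Stein's equation $f'(z)-zf(z)=h(z)-\EE[h(G)]$. This is the semigroup solution of \cite{Bar90,Got91}, with time $s$ given by $e^{-s}=\cos t$. The saving comes from estimating $F$ in the plane before averaging. There the Gaussian density plays no role, and the bounds on $f$ and $f'$ give way to $\abs{F}\le\pi/2$ and $\arctan x\le x$.
\end{remark}

\section{Applications}\label{section:applications}

Since Theorem \ref{theorem:bvm} has the same hypotheses and error terms as \cite[Theorem 1]{Ros26}, it can replace that result in the white noise and histogram examples treated there. We add one application in which Stein's equation would become a partial differential equation, while $F$ keeps the same form.

\paragraph{Vector-valued functionals.} Let $\Phi=(\Phi_1,\ldots,\Phi_d)$ be $\CC^1$, let $V_1,\ldots,V_d$ be $\CC^1$ vector fields and let $\hat\Psi_0$ be an estimator with values in $\RR^d$. Put
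\[
Z=\sqrt n\,(\Phi-\hat\Psi_0), \qquad T_{ij}=\inner{\nabla\Phi_i|V_j}, \qquad D_j=n^{-1/2}\Div_{\pi_n}(\chi_nV_j), \qquad R=D+\chi_nZ .
\]
Each coordinate of $R$ is given by (\ref{equation:R}) with $\sigma=1$. We define $d_{BL}$ on $\RR^d$ using the Euclidean norm, and write $\norm{\cdot}_{HS}$ for the Hilbert--Schmidt norm.

\begin{proposition}\label{proposition:vector}
For every $d\ge1$,
\[
d_{BL}\left(\Pi_n\circ Z^{-1},\NN(0,I_d)\right) \le 2\Pi_n[1-\chi_n]+\sqrt{\pi/2}\;\Pi_n[\abs{R}]+\Pi_n\left[\chi_n\norm{T-I_d}_{HS}\right].
\]
\end{proposition}

The last term is of the type familiar from multivariate Stein kernel bounds \cite{NPR10,LNP15}. Because the test functions are now Lipschitz, ordinary interpolation suffices, with no weight and no reflection.

\begin{proof}
By mollification it is enough to consider $h\in\CC^1(\RR^d)$ with $\abs{h}\le1$ and $\abs{\nabla h}\le1$. Define $F$ on $\RR^d\times\RR^d$ by the same formula as before. Then
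\[
\abs{F}\le\pi/2, \qquad \abs{\nabla_zF}\le\int_0^{\pi/2}\cos t\,dt=1, \qquad y\cdot\nabla_zF-z\cdot\nabla_yF=h(y)-h(z).
\]
Let $G\sim\NN(0,I_d)$ be independent of $\theta$. Apply (\ref{equation:ibp}) with $U=n^{-1/2}\chi_n\sum_jG_jV_j$, and then in each coordinate of $G$, to get
\[
\EE[\chi_n(TG)\cdot\nabla_zF]=-\EE[(D\cdot G)F], \qquad \EE[\chi_nZ\cdot\nabla_yF]=\EE[\chi_n(Z\cdot G)F].
\]
Consequently
\[
\EE[h(Z)-h(G)]=\EE[(1-\chi_n)(h(Z)-h(G))]+\EE[(R\cdot G)F]+\EE\left[\chi_n\left((T-I_d)G\right)\cdot\nabla_zF\right].
\]
To conclude, use $\EE\abs{a\cdot G}=\sqrt{2/\pi}\,\abs{a}$ and $\EE\abs{MG}\le\norm{M}_{HS}$, valid for any fixed vector $a$ and matrix $M$.
\end{proof}

\section{AI disclosure}

The argument and the text of this note were produced by an AI language model.

\end{document}
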